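\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\EE}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf Smoothness of the Distribution of the\\ Effective Resistance of a Random Network\\}
\vspace{4ex}
{\sl ABSTRACT}
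\end{center}

\begin{small}
We prove that the effective resistance from a vertex to infinity, in a network with independent, identically distributed, nonconstant conductances, has an infinitely differentiable density, even when the conductances take only two values. This holds on every transient transitive graph if the conductances are bounded away from $0$ and~$\infty$. It holds on~$\ZZ^d$, $d\ge3$, for every law whose positive conductances percolate, and in particular for the supercritical percolation cluster. In the first case we find the optimal exponent in the stretched exponential decay of the characteristic function: it is $d/(2d-2)$ for volume growth of degree~$d$, and the critical exponent is $1/2$ for superpolynomial growth. The method also gives smooth densities for a class of Galton--Watson trees, the setting in which Lyons, Pemantle, and Peres raised the question of absolute continuity.
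\smallskip\par\noindent
{\em AMS\/} 2020 {\em subject classifications.\/} Primary 60K37; secondary 60E10, 60K35, 31C20.
\medskip\par\noindent
{\em Key words and phrases.\/} Effective resistance, random conductance model, percolation, density, characteristic function, Gevrey class, Galton--Watson tree.
\medskip\par\noindent
\end{small}

\section{Introduction and summary}

An electrical network is a locally finite graph~$G$ with a conductance $\omega_e\ge0$ on each edge~$e$. Orient the edges arbitrarily, and write $\nabla\psi(e)$ for the increment of a function~$\psi$ along~$e$. The \emph{effective resistance} from a vertex~$o$ to infinity is
\begin{equation}\label{Rdef}
R:=\sup_\psi\,\{2\psi(o)-\cE(\psi)\},\qquad
\cE(\psi):=\sum_e\omega_e\,(\nabla\psi(e))^2,
\end{equation}
the supremum being over finitely supported~$\psi$. The effective conductance $1/R$, divided by the total conductance at~$o$, is the probability that the associated random walk never returns to~$o$. We refer to~\cite{LP} for the general theory.

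Suppose that the $\omega_e$ are independent and identically distributed (i.i.d.), so that $R$ is a random variable. On~$\ZZ^d$, much is known about such networks on large scales. Grimmett, Kesten, and Zhang~\cite{GKZ} proved that $R$ is finite on the supercritical percolation cluster when $d\ge3$. Barlow and Hambly~\cite{BH} estimated the Green function of that cluster, and Andres, Barlow, Deuschel, and Hambly~\cite{ABDH} did so for general laws. The conductance of a large box obeys a central limit theorem under ellipticity assumptions~\cite{BSW,Ross}.

These results do not describe the law of~$R$, to which the edges near~$o$ make contributions of order one. When $\omega_e$ is discrete, it is not even clear that this law has a density. Lyons, Pemantle, and Peres~\cite{LPP} asked in 1997 whether it does for a Galton--Watson tree, where the conductance satisfies a distributional fixed-point equation. Lyons~\cite{Lyons} showed that a related equation without branching has a singular solution for some parameters. On a graph such as~$\ZZ^d$ there is no fixed-point equation to start from, and we know of no earlier proof of absolute continuity for any discrete law.

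In this paper we prove that $R$, conditioned to be finite, has an infinitely differentiable density (Theorem~\ref{T:smooth}) in each of the following three models.
\begin{enumerate}
\item[(I)] $G$ is a connected, locally finite, transient, vertex-transitive graph. The $\omega_e$ are i.i.d., nonconstant, and take values in a compact subset of $(0,\infty)$.
\item[(II)] $G=\ZZ^d$ with $d\ge3$. The $\omega_e\in[0,\infty)$ are i.i.d.\ and nonconstant, and $\PP(\omega_e>0)$ exceeds the critical probability for bond percolation. No moments are assumed.
\item[(III)] $G$ is a supercritical Galton--Watson tree with root~$o$ and unit conductances. The offspring number is bounded, and is at most~$1$ with positive probability.
\end{enumerate}
Smoothness follows from a bound
\begin{equation}\label{decay}
|\phi(t)|\le C\exp(-c|t|^\alpha),\qquad
\phi(t):=\EE(\ee^{itR}\mid R<\infty),
\end{equation}
on the characteristic function. In model~(I) we obtain $\alpha=d/(2d-2)$ if $G$ has polynomial growth of degree~$d$, and every $\alpha<1/2$ otherwise.

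The reason for the decay is that an edge carrying current~$\eps$ changes $R$ by about~$\eps^2$ when its conductance is resampled. At frequency $t\approx\eps^{-2}$, each such edge ought to contribute a factor less than one to~$|\phi(t)|$. The difficulty is that these edges interact, and that their locations depend on the very conductances we wish to resample. Section~\ref{S:abstract} deals with both problems for general random rank-one perturbations (Theorem~\ref{T:abstract}). In Section~\ref{S:chf} we count the relevant edges and obtain~\eqref{decay} (Theorem~\ref{T:phi}). Section~\ref{S:density} passes to the density, and Section~\ref{S:sharp} shows that the exponents for model~(I) cannot be increased (Theorem~\ref{T:sharp}).

\begin{remark}
(a) Fill and Janson~\cite{FJ} proved smoothness of the limiting Quicksort density by bounding a conditional oscillatory integral and then multiplying bounds over independent subproblems. Their recursion contains a uniform random variable, whereas our models may contain no continuous variable at all. We use their interpolation lemma in Section~\ref{S:density}.

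(b) Two other devices are borrowed. Conditioning on most coordinates, to make a phase nearly linear in the others, is familiar from local limit theorems for subgraph counts; see Berkowitz~\cite{Berk}. Extracting fair coins from a general law is a form of Bernoulli decomposition; see~\cite{AGKW}.

(c) Several questions remain. Can transitivity in~(I) be replaced by bounded degree? Does (II) extend to percolation on other transitive graphs, and what is its optimal exponent? We also do not treat Galton--Watson trees outside class~(III).
\end{remark}

\section{A bound on the characteristic function of a random resolvent}\label{S:abstract}

Let $H$ be a real Hilbert space and $I$ a countable set. Let $v$ and $a_k$ ($k\in I$) be vectors in~$H$ such that, for some $B\ge1$,
\begin{equation}\label{bessel}
\sum_k\langle a_k,\psi\rangle^2\le B\|\psi\|^2\qquad\text{for all }\psi\in H.
\end{equation}
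Let $A_0\ge\Id$ be a bounded self-adjoint operator. For $x\in\{-1,1\}^I$ put
\begin{gather*}
A(x):=A_0+\sum_k(1+x_k)\,a_k\otimes a_k,\\
R(x):=\langle v,A(x)^{-1}v\rangle,\qquad u_k(x):=\langle a_k,A(x)^{-1}v\rangle.
\end{gather*}
Note that $\partial R/\partial x_k=-u_k^2$. This section is devoted to the following estimate.

\begin{theorem}\label{T:abstract}
There are positive constants $\theta$, $\rho_0$, $C$, depending only on~$B$, with the following property. Let the $x_k$ be independent fair signs, let $\eps,N>0$ and $0<\rho\le\rho_0$, and let $\cG$ be the event that
\[
\#\{k:\rho\eps\le|u_k(x)|\le\eps\}\ge\rho N
\quad\text{and}\quad
\sum_k\min\bigl(1,u_k(x)^2/\eps^2\bigr)\le N.
\]
Then
\[
\bigl|\EE\exp(i\theta\eps^{-2}R(x))\bigr|\le\PP(\cG^c)+C\exp(-\rho^{244}N).
\]
\end{theorem}

[The number $244$ has no significance; any absolute constant would serve in our applications.]

\begin{proof}
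Replacing $v$ by $v/\eps$, we assume $\eps=1$. We may also assume that $I$ is finite. Indeed, we can condition on the signs outside a finite set~$I_0$ and absorb the corresponding terms in~$A_0$. As $I_0\uparrow I$, each $x\in\cG$ eventually satisfies the two conditions with $k$ restricted to~$I_0$.

The plan is to choose a sparse random set~$T$ of coordinates, with probabilities that are holomorphic in~$x$, and to average over the signs in~$T$. We proceed through five lemmas. Throughout the proof, $c$ and $C$ are positive constants depending only on~$B$, and $\rho_0$ is sufficiently small. Put
\[
r:=1+\frac1{2B},\qquad\kappa:=\frac{(r-1)^2}{4(r+1)}<\frac12,
\]
and let $U$ be the set of complex numbers within distance~$\kappa$ of $[0,1]$. The \emph{polydisc} is the set where all $|z_k|\le r$, and functions holomorphic on a closed set are understood to be so on a neighborhood of it.

\begin{lemma}\label{L:two}
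For $x=\pm1$ and $s\in U$ there is a probability measure~$\nu$ on the circle $|z|=r$ such that
\[
(1-s)g(x)+sg(-x)=\int g\,d\nu
\]
for every $g$ holomorphic on $|z|\le r$.
\end{lemma}

\begin{proof}
Let $\nu$ have density
\[
1+2\Re\sum_{j\ge1}\bigl((1-s)x^j+s(-x)^j\bigr)z^{-j}
\]
with respect to the uniform distribution. The identity holds for each power~$z^j$, $j\ge0$, and hence for~$g$. For $s\in[0,1]$ the density is a convex combination of two Poisson kernels, so it is at least $(r-1)/(r+1)$. Moving $s$ by at most~$\kappa$ changes it by at most $4\kappa/(r-1)=(r-1)/(r+1)$. It is therefore nonnegative for all $s\in U$.
\end{proof}

\begin{lemma}\label{L:poly}
Let $g$ be holomorphic on the polydisc in $n$ variables, with $|g|\le\ee^E$. Fix $x\in\{-1,1\}^n$. Let $\mu$ be the product law on $\{-1,1\}^n$ under which $z_k=-x_k$ with probability $p_k\in(0,1)$.

{\rm(a)} If the $\beta_k$ are real and $|\beta_k|\le\kappa$ for all $k$ in a set~$J$, then
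\[
\Bigl|\EE_\mu\Bigl[g(z)\prod_{k:\,z_k\ne x_k}\ee^{i\beta_k}\Bigr]\Bigr|
\le\exp\Bigl(E-\frac14\sum_{k\in J}p_k(1-p_k)\beta_k^2\Bigr).
\]

{\rm(b)} If $g\ge0$ on $\{-1,1\}^n$ and $g(x)=1$, then for $0<\tau\le\kappa/2$,
\[
\EE_\mu g\ge\ee^{-CE/\tau}\prod_k\Bigl(1+\frac{\tau p_k}{1-p_k}\Bigr)^{-1}.
\]
\end{lemma}

\begin{proof}
(a) For $k\in J$ put $\lambda_k:=1-p_k+p_k\ee^{i\beta_k}$ and $s_k:=p_k\ee^{i\beta_k}/\lambda_k$. Then $|s_k-p_k|\le|\beta_k|$, so $s_k\in U$. By Lemma~\ref{L:two}, the weighted average over~$z_k$ equals $\lambda_k$ times an integral against a probability measure on the circle. For $k\notin J$ it is an integral against a complex measure of total variation one. The left side is thus at most $\ee^E\prod_{k\in J}|\lambda_k|$. Finally,
\[
|\lambda_k|^2=1-2p_k(1-p_k)(1-\cos\beta_k)\le\exp\bigl(-\tfrac12p_k(1-p_k)\beta_k^2\bigr).
\]

(b) Let $P(s)$ be the polynomial obtained from $\EE_\mu g$ by replacing each $p_k$ with~$sp_k$. Then $P(0)=1$. Since $s\in U$ implies $sp_k\in U$, Lemma~\ref{L:two} gives $|P|\le\ee^E$ on~$U$.

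In the interior of~$U$ slit along $[1-\tau,1]$, the harmonic measure of the slit seen from~$0$ is at least~$c\tau$. To see this, move from $0$ to $1+i\kappa/2$ by Harnack's inequality, and compare with the upper half of the disc $|s-1|<\kappa$. The two-constants theorem now gives an $s\in[1-\tau,1]$ with $|P(s)|\ge\ee^{-CE/\tau}$. For this~$s$ we have $sp_k\le p_k$ and $1-sp_k\le1-p_k+\tau p_k$. As $g\ge0$ on the cube,
\[
0\le P(s)\le P(1)\prod_k\Bigl(1+\frac{\tau p_k}{1-p_k}\Bigr).\qedhere
\]
\end{proof}

The next lemma shows that the coordinates of a sparse random set interact weakly. Its proof uses the decoupling and symmetrization method for random submatrices, as in Bourgain and Tzafriri~\cite{BT} and Rudelson and Vershynin~\cite{RV}. For a vector~$y$, we write $y_S$ for its restriction to~$S$ and $\|y\|$ for its Euclidean norm.

\begin{lemma}\label{L:sparse}
Let $K$ be a real symmetric matrix with zero diagonal and $\|K\|\le1$. Let $T\subseteq S$ be random index sets such that the pairs $(1_{k\in S},1_{k\in T})$ are independent, $\PP(k\in S)\le\eta\le1$, and $\EE|T|\le M$. Let $Y(S,T)$ be the maximum of $\|(K\zeta)_S\|$ over real vectors~$\zeta$ supported on~$T$ with all $|\zeta_k|\le1$. Then
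\[
\PP\bigl(Y(S,T)>39\sqrt{\eta M}\bigr)\le C\ee^{-\eta M}.
\]
\end{lemma}

\begin{proof}
Put $\lambda:=\sqrt{\eta M}$. Let $J$ be a uniformly random index set. Because the diagonal vanishes, $Y(S,T)\le4\,\EE_JY(S\cap J,T\setminus J)$. By the inequalities of Jensen and Markov, it suffices to show for each fixed~$J$ that
\begin{equation}\label{mgf}
\EE\exp\bigl(4\lambda Y(S\cap J,T\setminus J)\bigr)\le C\ee^{38\lambda^2}.
\end{equation}

Condition on $S':=S\cap J$. The variables $\xi_k:=1_{k\in T\setminus J}$ are independent of~$S'$, and their means $q_k\le\eta$ sum to at most~$M$. By duality,
\[
Y(S',T\setminus J)=F(\xi):=\max_y\sum_k\xi_k|(Ky)_k|,
\]
where $y$ ranges over vectors supported on~$S'$ with $\|y\|\le1$. Let $\delta_k$ be independent fair signs. Symmetrization and the contraction principle \cite[Chapter~11]{BLM} give
\[
\EE_\xi F\le\|q\|+2\,\EE\max_y\sum_k\delta_k\xi_k(Ky)_k\le\lambda+2\sqrt Q,
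\qquad Q:=\sum_{l\in S'}\sum_kq_kK_{lk}^2.
\]
The function $F$ is convex and $1$-Lipschitz. The convex concentration inequality \cite[Theorem~6.10]{BLM} states that then $\PP_\xi(F>\EE_\xi F+s)\le\ee^{-s^2/2}$. Hence
\[
\EE_\xi\ee^{4\lambda F}\le C\exp\bigl(16\lambda^2+4\lambda^2+8\lambda\sqrt Q\bigr)\le C\exp(36\lambda^2+Q).
\]
Finally, $Q$ is a sum of independent terms in $[0,1]$ with $\EE Q\le\eta M$. Thus $\EE\ee^Q\le\ee^{2\lambda^2}$, and \eqref{mgf} follows.
\end{proof}

We now choose the set to be resampled. Put
\[
\chi(s):=s^4\ee^{-s^2},\qquad\eta:=\rho^{122},\qquad\sigma:=\rho^{30},\qquad\tau:=\rho^{20},\qquad M:=\eta N.
\]
For real~$s$ we have $0\le\chi(s)\le\min(0.6,s^2)$. Given~$x$, and independently for each~$k$, put $k$ in~$S$ with probability~$\eta$; if it is in~$S$, put it in~$T$ with probability $\chi(u_k(x))$. Write $u_k:=u_k(x)$. Let $K=K(x)$ be the matrix with entries $\langle a_k,A(x)^{-1}a_l\rangle$, and let $K^\circ$ be $K$ with its diagonal set to zero. By~\eqref{bessel}, $0\le K\le B\,\Id$, and so $\|K^\circ\|\le B$.

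\begin{lemma}\label{L:typical}
Given any $x\in\cG$, the following all hold with conditional probability at least $1-C\ee^{-\eta M}$:
\begin{align}
\sum_{k\in T}(1+u_k^2)+\sum_{k\in S}\chi(u_k)&\le CM,\label{t1}\\
\sum_{k\in T}\log(1+\sigma/|u_k|)&\le C\sigma M,\label{t2}\\
\sum_{k\in T}\log\bigl(1+\tau\exp(u_k^2)\bigr)&\le C\sqrt\tau\,M,\label{t3}\\
\#\{k\in T:\rho\le|u_k|\le1\}&\ge c\rho^5M,\label{t4}
\end{align}
and, for every complex vector $\zeta$ supported on~$T$ with $|\zeta_k|\le|u_k|$,
\begin{equation}\label{t5}
\|(K^\circ\zeta)_S\|\le C\rho^{60}\sqrt M.
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $F\ge0$ satisfies $\chi(s)(\ee^{F(s)}-1)\le a\min(1,s^2)$ for $s\ne0$. Independence and the second condition in~$\cG$ give $\EE\exp\sum_{k\in T}F(u_k)\le\ee^{aM}$. Thus $\sum_{k\in T}F(u_k)\le2aM$ except with probability~$\ee^{-aM}$. We use the three choices
\[
F(s)=\tfrac12(1+s^2),\qquad\log(1+\sigma/|s|),\qquad\tfrac12\log(1+\tau\ee^{s^2}),
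\]
with $a=C$, $C\sigma$, $C\sqrt\tau$, respectively. These give \eqref{t2}, \eqref{t3}, and the bound on the first sum in~\eqref{t1}. The second sum there is handled in the same way, since its exponential has mean at most~$\ee^{2M}$. The count in~\eqref{t4} is a sum of independent indicators with mean at least $\rho N\cdot\eta\rho^4/\ee$, so Chernoff's bound applies.

For~\eqref{t5}, split $\zeta$ according to whether $|u_k|\le1/\rho$. Since $\EE|T|\le M$, Lemma~\ref{L:sparse}, applied to real and imaginary parts, bounds the contribution of the first piece by $C\rho^{-1}\sqrt{\eta M}=C\rho^{60}\sqrt M$. For the second piece take $F(s)=\frac12s^21_{|s|>1/\rho}$. We may use $a=C\eta$, because $\exp(-1/(4\rho^2))\le C\eta$. This piece therefore has norm at most $C\sqrt{\eta M}$.
\end{proof}

Let $\cF$ be the $\sigma$-field generated by $S$, $T$, and the signs $x_k$ with $k\notin T$.

\begin{lemma}\label{L:fiber}
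If $\theta=\theta(B)>0$ is small enough, then on the event that \eqref{t1}--\eqref{t5} hold,
\[
\bigl|\EE(\ee^{i\theta R}\mid\cF)\bigr|\le\exp(-c\rho^9M).
\]
\end{lemma}

\begin{proof}
Fix an outcome $(x,S,T)$ in this event; note that $u_k\ne0$ for $k\in T$. Let $z$ range over the points of the polydisc that agree with~$x$ outside~$T$. Given~$\cF$, the signs in~$T$ have probabilities proportional to
\[
W(z):=\prod_{k\in T}\chi(u_k(z))\prod_{k\in S\setminus T}\bigl(1-\chi(u_k(z))\bigr).
\]

We first estimate $u(z)$ for complex~$z$, extending the inner product bilinearly. By~\eqref{bessel} and the choice of~$r$, the real part of $A(z)$ is at least $\frac12\Id$. So $A(z)^{-1}$ is holomorphic on the polydisc, and $\|K(z)\|\le2B$. Let $\Delta$ be the diagonal matrix with entries $\Delta_k:=z_k-x_k$, so that $|\Delta_k|\le3$. The resolvent identity gives
\begin{equation}\label{resolvent}
\begin{gathered}
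(\Id+K\Delta)\,u(z)=u,\qquad(\Id+K\Delta)^{-1}=\Id-K(z)\Delta,\\
R(z)=R(x)-\sum_{k\in T}\Delta_ku_ku_k(z).
\end{gathered}
\end{equation}
The second identity, used when only one coordinate is changed, shows that $c\le|1+K_{kk}\Delta_k|\le C$. Define
\[
d_k=d_k(z_k):=\frac{u_k}{1+K_{kk}\Delta_k},\qquad w:=u(z)-d,\qquad y:=K^\circ\Delta d.
\]
Then $c|u_k|\le|d_k|\le C|u_k|$, and $d_k=u_k$ for $k\notin T$. Since $(\Id+K\Delta)d=u+y$, we have $w=-y+K(z)\Delta y$. The vector $\Delta y$ depends only on~$y_T$, and $T\subseteq S$. So \eqref{t5} gives
\begin{equation}\label{wsmall}
\|w_S\|\le C\|y_S\|\le C\rho^{60}\sqrt M.
\end{equation}

Next we compare $W$ with a product. It is a constant multiple of $g_0(z)\prod_{k\in T}\chi(d_k(z_k))$, where
\[
g_0(z):=\prod_{k\in T}\frac{\chi(d_k+w_k)}{\chi(d_k)}\prod_{k\in S\setminus T}\frac{1-\chi(u_k+w_k)}{1-\chi(u_k)}.
\]
The function $g_0$ is holomorphic on the polydisc and nonnegative on the cube, and $g_0(x)=1$. For $k\in T$, the logarithm of the modulus of the $k$th factor is at most
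\begin{multline*}
4\log\bigl(1+C|w_k|/|u_k|\bigr)+C|u_k||w_k|+|w_k|^2\\
\le4\log(1+\sigma/|u_k|)+C|w_k|/\sigma+C|u_k||w_k|+|w_k|^2.
\end{multline*}
For the other factors we use the inequality
\begin{equation}\label{chi}
\Bigl|\frac{1-\chi(s+w)}{1-\chi(s)}\Bigr|\le\exp\bigl(C\sqrt{\chi(s)}\,|w|+C|w|^2\bigr),
\end{equation}
valid for real~$s$ and complex~$w$. For $|w|\le1$ it follows from Taylor's formula, since $|\chi'|\le C\sqrt\chi$ on~$\RR$ and $\chi''$ is bounded within distance~$1$ of~$\RR$. For $|w|>1$ it follows from $|\chi(s+w)|\le C(1+|w|^4)\exp(|w|^2)$.

Sum these estimates over~$k$, using the Cauchy--Schwarz inequality, \eqref{t1}, \eqref{t2}, and~\eqref{wsmall}. The result is
\[
\log|g_0|\le C(\sigma+\rho^{60}/\sigma+\rho^{60})M.
\]
Similarly $|\sum_k\Delta_ku_kw_k|\le C\rho^{60}M$. Hence, for $\theta\le1$, both $g_0$ and
\[
g_1(z):=g_0(z)\exp\Bigl(-i\theta\sum_{k\in T}\Delta_ku_kw_k\Bigr)
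\]
are bounded on the polydisc by~$\ee^E$, where $E:=C\rho^{30}M$.

For $k\in T$ define $p_k\in(0,1)$ and $\beta_k\in\RR$ by
\[
\frac{p_k}{1-p_k}=\frac{\chi(d_k(-x_k))}{\chi(u_k)},\qquad\beta_k:=2\theta x_ku_kd_k(-x_k),
\]
and let $\mu$ be as in Lemma~\ref{L:poly}. By the last identity in~\eqref{resolvent},
\begin{equation}\label{ratio}
\bigl|\EE(\ee^{i\theta R}\mid\cF)\bigr|
=\frac{\bigl|\EE_\mu\bigl[g_1(z)\prod_{k:\,z_k\ne x_k}\ee^{i\beta_k}\bigr]\bigr|}{\EE_\mu g_0}.
\end{equation}
The indices counted in~\eqref{t4} have $c\le p_k\le1-c$ and $c\theta\rho^2\le|\beta_k|\le C\theta$. Fix $\theta$ so that $C\theta\le\kappa$. By Lemma~\ref{L:poly}(a), the numerator in~\eqref{ratio} is at most $\exp(E-c\rho^9M)$. For every $k\in T$ we have $p_k/(1-p_k)\le C\exp(u_k^2)$. So by Lemma~\ref{L:poly}(b) and~\eqref{t3}, the denominator is at least
\[
\exp(-CE/\tau-C\sqrt\tau\,M)\ge\exp(-C\rho^{10}M).
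\]
The lemma follows when $\rho_0$ is small.
\end{proof}

Lemmas \ref{L:typical} and~\ref{L:fiber} give
\[
|\EE\ee^{i\theta R}|\le\EE\bigl|\EE(\ee^{i\theta R}\mid\cF)\bigr|\le\PP(\cG^c)+C\ee^{-\eta M}+\ee^{-c\rho^9M}.
\]
Since $c\rho^9\ge\eta$ and $\eta M=\rho^{244}N$, Theorem~\ref{T:abstract} is proved.
\end{proof}

\section{Bounds on the characteristic function of the resistance}\label{S:chf}

We return to networks. From now on, constants may depend on the model.

\begin{theorem}\label{T:phi}
The bound \eqref{decay} holds for all real~$t$, with positive constants $c$ and~$C$, for the following exponents.

{\rm(a)} In model {\rm(I)}: for $\alpha=d/(2d-2)$ if $G$ has polynomial growth of degree~$d$, and for every $\alpha\in(0,1/2)$ otherwise.

{\rm(b)} In model {\rm(II)}: for some $\alpha>0$.

{\rm(c)} In model {\rm(III)}: for $\alpha=1/2$.
\end{theorem}

We first recall some standard facts \cite[Chapters~2, 3, and~9]{LP}. When $R<\infty$, let $h\ge0$ be the Green function with pole~$o$, set equal to zero at vertices not joined to~$o$ by edges of positive conductance. It is the voltage produced by a unit current from $o$ to infinity. It lies in the energy closure of the finitely supported functions and satisfies $\cE(h,\psi)=\psi(o)$ on that closure; in particular $h(o)=\cE(h)=R$. The current along~$e$ has size $j(e):=\omega_e|\nabla h(e)|\le1$, and the net current out of any finite set containing~$o$ is~$1$. For $\ell>0$,
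\begin{equation}\label{energy}
\cE(h\wedge\ell)\le\cE(h,h\wedge\ell)\le\ell.
\end{equation}
Thus the edges that do not meet $\{h>\ell\}$ carry total energy at most~$\ell$.

A nonconstant law for $\omega_e$ falls into one of two cases. In each we define \emph{regular} edges in terms of a parameter $b\ge1$.
\begin{enumerate}
\item[(A)] The law has at least two support points in $(0,\infty)$. We take $b$ so large that two of them lie in $(1/b,b)$, and call $e$ regular if $1/b\le\omega_e\le b$.
\item[(B)] After scaling, $\omega_e\in\{0,1\}$. We call $e$ open if $\omega_e=1$, and regular if it lies on a cycle of at most~$b$ open edges.
\end{enumerate}

\begin{lemma}\label{L:network}
Let $G$ have degrees at most~$D$ and i.i.d.\ nonconstant conductances. For $\eps,N>0$ and $0<\rho\le1$, let $\cH$ be the event that $R<\infty$ and
\begin{enumerate}
\item[\rm(i)] at least $\rho N$ regular edges satisfy $\rho\eps\le|\nabla h(e)|\le\eps$;
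\item[\rm(ii)] $|\{h>\ell\}|+\ell\eps^{-2}\le N$ for some $\ell>0$.
\end{enumerate}
There are positive constants $\theta'$, $c$, $C$, depending only on $D$, $b$, and the law of~$\omega_e$, such that
\[
\bigl|\EE\bigl(\exp(i\theta'\eps^{-2}R);\,R<\infty\bigr)\bigr|\le\PP(\{R<\infty\}\setminus\cH)+C\exp(-c\rho^{244}N).
\]
\end{lemma}

\begin{proof}
Let $\omega'$ be an independent copy of~$\omega$. In case~(A), let $I$ consist of the edges for which $\omega_e$ and $\omega'_e$ are different and both lie in $[1/b,b]$. In case~(B), mark the edges independently with probability~$1/2$. Then let $I$ consist of the marked edges with $\omega_e\ne\omega'_e$ whose endpoints are joined by a path of at most~$b$ unmarked open edges.

Condition on the marks, on~$I$, on the unordered pairs $\{\omega_e,\omega'_e\}$ for $e\in I$, and on $\omega$ outside~$I$. Exchanging $\omega_e$ with $\omega'_e$ on edges of~$I$ does not alter these data. Hence the signs $x_e$ of $\omega_e-\omega'_e$, $e\in I$, are conditionally independent and fair. Put $\gamma_e:=|\omega_e-\omega'_e|/2$, and let $\cE^-$ be the energy when every edge of~$I$ has the smaller of its two conductances. Then
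\[
\cE(\psi)=\cE^-(\psi)+\sum_{e\in I}(1+x_e)\gamma_e(\nabla\psi(e))^2,
\]
and, for a constant $B=B(b,D)$ and all~$\psi$,
\begin{equation}\label{netbessel}
\sum_{e\in I}\gamma_e(\nabla\psi(e))^2\le B\,\cE^-(\psi).
\end{equation}
In case~(A) this holds with $B=b^2$. In case~(B), apply the Cauchy--Schwarz inequality along the unmarked paths; each edge is used by boundedly many of them.

In particular $\cE$ and $\cE^-$ are comparable, so the conditioning determines whether $R<\infty$. Suppose that it is. Let $H$ be the Hilbert space obtained from the finitely supported functions with the form~$\cE^-$, by dividing out null vectors and completing. Let $v$ represent the functional $\psi\mapsto\psi(o)$, let $a_e$ represent $\psi\mapsto\sqrt{\gamma_e}\,\nabla\psi(e)$, and take $A_0=\Id$. By~\eqref{Rdef}, $R=R(x)$ and $u_e=\sqrt{\gamma_e}\,\nabla h(e)$.

It remains to compare $\cH$ with the event~$\cG$ of Theorem~\ref{T:abstract}. Fix $\omega\in\cH$, and let $\omega'$ and the marks be random. Each regular edge belongs to~$I$ and has $\gamma_e\ge c$ with probability at least~$c$. In case~(A) these events are independent. In case~(B), it is enough that $e$ be marked, that $\omega'_e=0$, and that the rest of its short cycle be unmarked. A fixed fraction of the edges in~(i) can be chosen with disjoint cycles, and for them these events are independent. By Chernoff's bound, except with probability $\ee^{-c\rho N}$, at least $c\rho N$ edges of~$I$ satisfy $c\rho\eps\le|u_e|\le\sqrt b\,\eps$. Also, by \eqref{energy} and by \eqref{netbessel} with $\psi=h\wedge\ell$,
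\[
\sum_{e\in I}\min\Bigl(1,\frac{u_e^2}{b\eps^2}\Bigr)\le D\,|\{h>\ell\}|+B\ell\eps^{-2}\le(D+B)N.
\]
So $\cG$ holds with parameters $\sqrt b\,\eps$, $c'\rho$, and $(D+B)N$, for a small constant $c'\le\rho_0$. Apply Theorem~\ref{T:abstract} conditionally, with $\theta':=\theta/b$, and average.
\end{proof}

To prove Theorem~\ref{T:phi} it suffices to consider large positive~$t$. We write $t=\theta'\eps^{-2}$ and verify (i) and~(ii) for small~$\eps$.

\begin{proof}[Proof of Theorem~\ref{T:phi}(a)]
We use two facts about transitive graphs, due to Gromov, Trofimov, Varopoulos, Coulhon, and Saloff-Coste; see \cite[Sections~4, 5, and~14]{Woess}. First, the volume of a ball of radius~$m$ is either comparable to~$m^d$ for an integer~$d$, or grows faster than every power of~$m$. In the first case transience means $d\ge3$. Second, if the volume is at least $cm^d$ with $d>2$, then finitely supported functions satisfy the Sobolev inequality
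\[
\Bigl(\sum_y|\psi(y)|^{2d/(d-2)}\Bigr)^{(d-2)/d}\le C\sum_e(\nabla\psi(e))^2.
\]

Let $d$ be the degree of growth in the polynomial case, and an arbitrarily large number otherwise. Put $q:=d/(d-1)$, and choose $b$ so that all edges are regular. By approximation the Sobolev inequality applies to $h\wedge\ell$, and \eqref{energy} gives
\begin{equation}\label{level}
|\{h>\ell\}|\le C\ell^{-d/(d-2)}\qquad\text{for all }\ell>0.
\end{equation}
Taking $\ell=\eps^{(d-2)/(d-1)}$, we obtain (ii) with $N=C\eps^{-q}$. The same choice gives
\begin{equation}\label{large}
\#\{e:|\nabla h(e)|>\eps\}\le C\eps^{-q}\qquad\text{for all }\eps>0.
\end{equation}

Suppose that the growth is polynomial. Let $m:=\lceil L\eps^{1-q}\rceil$, with $L$ a large constant. The ball of radius~$m$ about~$o$ contains $m$ disjoint cutsets, each crossed by a unit net current. So $\sum|\nabla h(e)|\ge m/b$, the sum being over the edges of this ball. By~\eqref{large}, the terms exceeding~$\eps$ contribute at most
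\[
\sum_{n\ge0}2^{n+1}\eps\cdot C(2^n\eps)^{-q}\le C\eps^{1-q}\le\frac m{4b}
\]
if $L$ is large enough. The terms below $\rho\eps$ contribute at most $C\rho\eps m^d\le C\rho(2L)^{d-1}m$, which is at most $m/(4b)$ for a small constant~$\rho$. Hence at least $m/(2b\eps)\ge c\eps^{-q}$ terms lie in $[\rho\eps,\eps]$. After decreasing $\rho$ we have (i), almost surely. Lemma~\ref{L:network} gives $|\phi(t)|\le C\exp(-ct^{q/2})$, as required.

Suppose instead that the growth is superpolynomial. Let $V$ consist of~$o$ and the endpoints of the edges counted in~\eqref{large}. At most $C\eps^{-q}$ edges leave~$V$. Each has $|\nabla h(e)|\le\eps$, and these values sum to at least~$1/b$. For small~$c$, the values below $c\eps^q$ contribute at most $1/(2b)$. So at least $1/(2b\eps)$ of them lie in $[c\eps^q,\eps]$, and (i) holds with $\rho=c'\eps^{q-1}$. Lemma~\ref{L:network} gives \eqref{decay} with
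\[
\alpha=\tfrac12\bigl(q-244(q-1)\bigr),
\]
which tends to $1/2$ as $d\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:phi}(b)]
Let $o$ be the origin and $\Lambda_m:=[-m,m]^d\cap\ZZ^d$. Up to a null set, $\{R<\infty\}$ is the event that $o$ lies in the infinite cluster of positive conductances. We use \cite[Theorem~1.2]{ABDH}, proved for percolation in \cite[Theorem~1.2]{BH}. It provides $\delta>0$ and, on this event, a random radius~$Z\ge1$ such that
\begin{equation}\label{green}
h(y)\le C|y|^{2-d}\ \text{ for }|y|\ge Z,\qquad\PP(Z\ge m\mid R<\infty)\le C\exp(-cm^\delta).
\end{equation}
Assume that $R<\infty$ and $Z\le m$. Then $h\le\ell:=Cm^{2-d}$ outside~$\Lambda_m$. Let $\cA$ be the set of edges with both endpoints in $\Lambda_{3m}\setminus\Lambda_m$. By~\eqref{energy},
\begin{equation}\label{annulus}
\sum_{e\in\cA}\omega_e(\nabla h(e))^2\le Cm^{2-d}.
\end{equation}
We claim that $b$ can be chosen so that, outside an event of probability at most~$C\ee^{-cm}$,
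\begin{equation}\label{flux}
\sum_{e\in\cA,\ e\text{ regular}}j(e)\ge m/2.
\end{equation}

In case~(A), call an edge bad if it has positive conductance and is not regular. The probability of this tends to zero as $b\to\infty$. There are at most $Cm^{d-1}(2d)^m$ self-avoiding paths of $m$ edges starting in $\Lambda_{m+1}\setminus\Lambda_m$. For large~$b$, a union bound shows that, except with probability~$C\ee^{-m}$, none has more than $m/2$ bad edges. Now follow the current from~$o$, choosing each step with probability proportional to the outgoing current. This produces an infinite self-avoiding path that uses each edge~$e$ with probability at most~$j(e)$ \cite[Section~3.1]{LP}. The $m$ edges following its last exit from~$\Lambda_m$ lie in~$\cA$ and have positive conductance, so at least $m/2$ of them are regular. Averaging over the path gives~\eqref{flux}.

In case~(B), surround one endpoint of each edge~$e$ by a box of radius~$L$. Call $e$ bad if, after $e$ is deleted, its endpoints lie in different open clusters of this box and both clusters reach the boundary of the box. By uniqueness of the infinite cluster \cite[Chapter~7]{LP}, the probability of this tends to zero as $L\to\infty$. Given $a>0$, we can thus choose $L$ so that $\cA$ contains at most $am^d$ bad edges, except with probability $C\exp(-cm^d)$. Here we split $\cA$ into boundedly many classes with disjoint boxes and apply Hoeffding's inequality to each class. By~\eqref{annulus} and the Cauchy--Schwarz inequality, the sum of $j(e)$ over these bad edges is at most $C\sqrt a\,m$. We fix $a$ so that this is at most~$m/2$.

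On the other hand $\sum_{e\in\cA}j(e)\ge m$, since $\cA$ contains $m$ disjoint cutsets. Take $b:=(2L+1)^d$ and $m>L$. If $e\in\cA$ is open, not bad, and not regular, then it is the only open edge leaving some finite set that does not contain~$o$, so $j(e)=0$. This proves~\eqref{flux} in case~(B).

Now let $m:=\lceil(L'/\eps)^{1/(d-1)}\rceil$, with $L'$ a large constant. By~\eqref{flux}, the sum of $|\nabla h(e)|$ over the regular edges of~$\cA$ is at least $m/(2b)$. By~\eqref{annulus}, the terms exceeding~$\eps$ contribute at most $Cbm^{2-d}/\eps\le Cbm/L'$. The terms below $\rho\eps$ contribute at most $C\rho\eps m^d\le C\rho L'm$. Choose $L'$ and then~$\rho$ so that both bounds are at most $m/(8b)$. At least $m/(4b\eps)\ge cm^d$ terms then lie in $[\rho\eps,\eps]$. Moreover $|\{h>\ell\}|+\ell\eps^{-2}\le Cm^d$. So (i) and~(ii) hold with $N=Cm^d$ and a small constant~$\rho$. Lemma~\ref{L:network} gives \eqref{decay} with $\alpha=\min(\delta,1)/(2d-2)$.
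\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:phi}(c)]
Condition on survival. Finite branches carry no current, so we remove them. What remains is a Galton--Watson tree without leaves, in which the probability of exactly one child lies strictly between $0$ and~$1$ \cite[Chapter~5]{LP}. The path from the root to the first branching vertex adds an independent term to~$R$, which cannot increase~$|\phi|$. We may therefore take $o$ to be that vertex.

Replace each maximal unbranched path by a single edge. We get a tree in which every vertex has between $2$ and~$D$ children. Its edge resistances $L_e\ge1$ are i.i.d.\ geometric variables, independent of the tree. Condition on this tree. We are in case~(A), with $\omega_e=1/L_e$, and all estimates below are uniform in the tree.

Let $R_e\ge L_e$ be the resistance to infinity from the upper endpoint of~$e$, through $e$ and its descendants. Splitting a unit flow equally on a binary subtree bounds $R_e$ by a combination of edge resistances whose coefficients sum to~$2$. By Jensen's inequality, $\EE\ee^{\lambda R_e}\le\EE\ee^{2\lambda L_e}<\infty$ for small $\lambda>0$. In particular $R<\infty$ almost surely.

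For a finite subtree $V$ containing~$o$, let $\partial V$ be the set of edges leaving~$V$. Then $|V|\le|\partial V|$, so at most $C^n$ such subtrees have $|\partial V|=n$. For fixed~$V$ the variables $R_e$, $e\in\partial V$, are independent. A union bound therefore shows that, for a large constant~$b$, the following holds except with probability $C\ee^{-1/\eps}$:
\begin{equation}\label{half}
\text{if $|\partial V|\ge1/\eps$, then $R_e\le b$ for at least half of the $e\in\partial V$.}
\end{equation}
Assume~\eqref{half}. If $V\subseteq\{h>\eps\}$, then each $e\in\partial V$ has $j(e)>\eps/R_e$, and these currents sum to~$1$. Hence $|V|\le2b/\eps$. Since $h$ decreases away from~$o$, it follows that $|\{h>\eps\}|\le2b/\eps$.

Next let $V$ consist of $o$ and the vertices entered by a current greater than~$\eps$. This is a subtree, and it is finite because $\sum j(e)^2\le R$. The edges of $\partial V$ have $j(e)\le\eps$, so $|\partial V|\ge1/\eps$. An edge of $\partial V$ with $R_e\le b$ is regular, and takes at least a fraction $1/(bD)$ of the current through its upper endpoint. Thus at least $1/(2\eps)$ regular edges satisfy $\eps/(bD)\le|\nabla h(e)|\le b\eps$.

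Lemma~\ref{L:network} now applies with $b\eps$ in place of~$\eps$, with $\ell=\eps$, $N=(2b+1)/\eps$, and a small constant~$\rho$. It gives $|\phi(t)|\le C\exp(-c\sqrt t)$.
\end{proof}

\section{The density of the resistance and its derivatives}\label{S:density}

Our main result now follows by Fourier inversion.

\begin{theorem}\label{T:smooth}
In each of the models {\rm(I)--(III)}, the law of~$R$ given $R<\infty$ has an infinitely differentiable density~$f$ on~$\RR$. With $\alpha$ as in Theorem~\ref{T:phi},
\begin{equation}\label{gevrey}
\sup_y|f^{(k)}(y)|\le C^{k+1}(k!)^{1/\alpha}\qquad\text{for all }k\ge0.
\end{equation}
In models {\rm(I)} and~{\rm(III)}, and for supercritical bond percolation on~$\ZZ^d$ with $d\ge3$, each $f^{(k)}(y)$ also decays faster than every power of~$1/|y|$.
\end{theorem}

\begin{proof}
By Theorem~\ref{T:phi}, $t^k\phi(t)$ is integrable for every~$k$. So a smooth density exists, and
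\[
|f^{(k)}(y)|\le C\int_0^\infty t^k\exp(-ct^\alpha)\,dt
=\frac C\alpha\,c^{-(k+1)/\alpha}\,\Gamma\Bigl(\frac{k+1}\alpha\Bigr).
\]
Stirling's formula gives~\eqref{gevrey}.

In the three cases named last, $R$ has conditional moments of all orders. In model~(I) it is bounded. In model~(III) it has an exponential moment, by the proof of Theorem~\ref{T:phi}(c). For percolation, $R=\sum j(e)^2\le CZ^d$ by \eqref{energy}, \eqref{green}, and $j\le1$. Hence every derivative of~$\phi$ is bounded.

We now argue as in Fill and Janson~\cite{FJ}. Their Lemma~2.10 states that if $|g(t)|\le at^{-p}$ and $|g''(t)|\le a'$ on $(0,\infty)$, then $|g'(t)|\le2\sqrt{aa'}\,t^{-p/2}$. By induction, every derivative of~$\phi$ decays faster than every power. Thus $\phi$ is a Schwartz function, and so is~$f$.
\end{proof}

\begin{corollary}\label{C:conductance}
In models {\rm(I)} and~{\rm(III)}, and for supercritical bond percolation on~$\ZZ^d$ with $d\ge3$, the effective conductance $1/R$, conditioned to be positive, has a compactly supported density that is infinitely differentiable on all of~$\RR$.
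\end{corollary}

\begin{proof}
The density is $y^{-2}f(1/y)$ for $y>0$. It vanishes for large~$y$, because $1/R$ is at most the total conductance at~$o$. By the last assertion of Theorem~\ref{T:smooth}, it tends to zero with all its derivatives as $y\downarrow0$.
\end{proof}

\section{Sharpness of the exponent}\label{S:sharp}

A very smooth density must be very small near the edge of its support. Comparing this with a direct lower bound shows that Theorem~\ref{T:phi}(a) has the correct exponent, for instance for every two-valued law.

\begin{theorem}\label{T:sharp}
In model~{\rm(I)}, suppose that the law of~$\omega_e$ has an atom at the maximum of its support. If \eqref{decay} holds, then $\alpha\le d/(2d-2)$ when $G$ has polynomial growth of degree~$d$, and $\alpha\le1/2$ otherwise.
\end{theorem}

\begin{proof}
We may assume $0<\alpha<1$, since \eqref{decay} remains true when $\alpha$ is decreased. Let $d$ and~$b$ be as in the proof of Theorem~\ref{T:phi}(a). Let $R_0$ and $h_0$ be the resistance and Green function when every edge has the maximal conductance. By Rayleigh monotonicity $R\ge R_0$, so $f$ and all its derivatives vanish at~$R_0$. The bound \eqref{decay} implies~\eqref{gevrey}, and Taylor's formula gives
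\[
f(R_0+y)\le C\bigl(Cy\,k^{(1-\alpha)/\alpha}\bigr)^k,\qquad y>0,\ k\ge1.
\]
Taking $k=\lfloor(\ee Cy)^{-\alpha/(1-\alpha)}\rfloor$ and integrating, we find for small~$y$ that
\begin{equation}\label{flat}
\PP(R\le R_0+y)\le C\exp\bigl(-cy^{-\alpha/(1-\alpha)}\bigr).
\end{equation}

Suppose, on the other hand, that all edges meeting $\{h_0>\ell\}$ have maximal conductance. Use the current of~$h_0$ as a trial flow in Thomson's principle. On the remaining edges its original energy is at most~$\ell$, by~\eqref{energy}, and the resistances have grown by a factor of at most~$b^2$. So $R\le R_0+b^2\ell$. By~\eqref{level}, applied to~$h_0$,
\[
\PP(R\le R_0+b^2\ell)\ge\exp\bigl(-C\ell^{-d/(d-2)}\bigr).
\]
Letting $\ell\to0$ and comparing with~\eqref{flat}, we get $\alpha/(1-\alpha)\le d/(d-2)$, that is, $\alpha\le d/(2d-2)$. When the growth is superpolynomial, $d$ is arbitrarily large, and so $\alpha\le1/2$.
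\end{proof}

\end{document}
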